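\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Subquadratic evaluation of Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Painlev\'e equations, isomonodromy, bit complexity}


\subjclass[2020]{Primary 33E17; Secondary 34M56, 65Y20}

\begin{abstract}
We prove that every solution of the six Painlev\'e equations, with arbitrary complex parameters and initial values, can be evaluated to $n$ bits in $n^{3/2}(\log n)^{O(1)}$ bit operations. This breaks the quadratic bound given by Taylor series. The algorithm computes the monodromy data of the associated linear equation, which are independent of the time, and solves for the new value by Newton's method. An extrapolation argument covers the solutions at which the monodromy map is degenerate. We obtain the same bound for the Schlesinger and Jimbo--Miwa--Ueno equations of any rank, and for the tritronqu\'ee and Hastings--McLeod solutions, which are defined by their asymptotics instead of by initial values.
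\end{abstract}

\maketitle

\section*{Some Lax pairs}
The six Painlev\'e equations are listed in TABLE 1. In terms of the functions $\sigma(z)$, $s(z)$, $m$ and $W(z)$ of TABLE 2, whose dependence on $t$ we do not write, they all read
\begin{equation}\label{painleve}
y''=\frac{\sigma_z(y)}{2\sigma(y)}\,y'^2+\left(\frac{\sigma_t(y)}{\sigma(y)}-\frac{m'}{m}\right)y'+\frac{2\sigma(y)}{m^2}\,W_z(y).
\end{equation}
Put
\[
b=-\frac12\left(\frac{m\,y'}{\sigma(y)}+\frac{s_z(y)}{s(y)}\right), \qquad h=\frac{m^2y'^2}{4\sigma(y)}-W(y), \qquad a=\frac{\sigma(y)\,s(z)}{m\,s(y)\,(z-y)},
\]
\[
Q=\frac{W(z)+h}{\sigma(z)}-\left(\frac{s_z(z)}{2s(z)}\right)^2+\frac{3}{4(z-y)^2}+\frac{b\,s(y)}{s(z)(z-y)}.
\]
The two linear equations
\begin{equation}\label{lax}
\psi_{zz}=Q\psi, \qquad \psi_t=a\psi_z-\tfrac12a_z\psi
\end{equation}
are compatible when
\begin{equation}\label{compat}
Q_t=\cL a, \qquad \text{where} \quad \cL R=Q_zR+2QR_z-\tfrac12R_{zzz},
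\end{equation}
and this relation holds for every solution of \eqref{painleve}. Consequently the monodromy data of the first equation in \eqref{lax} are the same at a time $t_0$, where $y$ and $y'$ are known, and at a time $t$, where they are wanted. We solve this equality for $y(t)$ and $y'(t)$. All the series that have to be summed then come from linear differential equations.

We write $\Ot(n^c)$ for $O(n^c(\log n)^{O(1)})$. To compute a number to $n$ bits means to compute it with absolute error at most $2^{-n}$. A point $t$ is \emph{ordinary} for a solution $y$ if $m\ne0$, $y(t)\ne\infty$ and $\sigma(y(t))\neq0$, so that the right side of \eqref{painleve} is defined. If one point is ordinary, then so are all the points outside a discrete set.

\begin{theorem}\label{main}
Let $y$ be a solution of one of the six Painlev\'e equations, with any complex parameters, meromorphic in a domain $\Omega$. Let $t_0\in\Omega$ be an ordinary point and $\cK\subset\Omega$ a compact set of ordinary points. There is a deterministic algorithm which, given $n$ and $O(n)$ bits of the parameters, of $t_0$, $y(t_0)$, $y'(t_0)$ and of $t\in\cK$, computes $y(t)$ and $y'(t)$ to $n$ bits in $\Ot(n^{3/2})$ bit operations.
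\end{theorem}

As usual for the evaluation of a fixed function, the implied constants, and finitely many rational numbers built into the algorithm, depend on $y$, $t_0$ and $\cK$.

\par \textit{Observation 1}: Elementary functions can be evaluated in time $\Ot(n)$ \cite{brent}, and so can the solutions of linear differential equations over $\overline{\Q}(z)$ \cite{hoeven}. For linear equations with arbitrary complex parameters there is the bound $\Ot(n^{3/2})$, which goes back to P. Borwein \cite{borwein} and the Chudnovskys \cite{chudnovsky}; see \cite{johansson}. For a nonlinear equation one computes $O(n)$ Taylor coefficients to $O(n)$ bits each, which takes time $\Ot(n^2)$ with fast power series algorithms \cite{brentkung,bostan}. To our knowledge no subquadratic bound was available for the general solution of any Painlev\'e equation. Theorem \ref{main} gives them the exponent of the linear case.

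\par \textit{Observation 2}: The pairs \eqref{lax} are those of R. Fuchs and R. Garnier \cite{okamoto}, written in a uniform notation. Monodromy data have been used in numerical work before. S. Olver \cite{olver} solves the Riemann--Hilbert problem by collocation, D. Masoero \cite{masoero2} computes the Stokes multipliers of the first equation from $(t,y,y')$, and O. Kiselev \cite{kiselev} uses monodromy to control errors. Other methods are surveyed in \cite[Section 4]{clarkson}. Our result is asymptotic in $n$, and we make no claim about speed at moderate precision.

\section*{Fast functions}
Let $f$ be holomorphic near a point $x_*\in\C^e$. We call $f$ \emph{fast} near $x_*$ if some algorithm computes $f(x)$ to $n$ bits in $\Ot(n^{3/2})$ bit operations for all $x\in 2^{-n}\Z[i]^e$ in a fixed neighbourhood of $x_*$. Since $f$ is Lipschitz, it can then be evaluated at any nearby complex point from $n+O(1)$ bits of that point. Rational functions over $\Q(i)$ are fast away from their poles, and compositions of fast functions are fast. Partial derivatives of fast functions are fast, because a difference quotient with step $2^{-n-O(1)}$ needs only $2n+O(1)$ bits of two values.

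The next two lemmas are proved in the section on the cost of the computation. The first is the method of \cite{borwein,chudnovsky}, in a form that allows the coefficients to grow with $n$.

\begin{lemma}\label{linear}
Let $N(\zeta)$ be a polynomial matrix and $D(\zeta)$ a polynomial with $D(0)=1$, of bounded size and degrees, whose coefficients are numbers of $O(n)$ bits in $\Q(i)$. Suppose that $D\ne0$ and $\|N/D\|=O(n)$ on the disc $|\zeta|\le2$. If $Y_\zeta=(N/D)Y$ and $Y(0)=I$, then $Y(1)$ can be computed to $n$ bits in $\Ot(n^{3/2})$ bit operations.
\end{lemma}

In particular, let a linear system and the vertices of a polygonal path depend rationally on $x$, over $\Q(i)$, and suppose that for $x=x_*$ no denominator vanishes on the path. Cutting the path into finitely many short segments, we see that the transition matrix is a fast function of $x$.

The second lemma is an implicit function theorem in which the Jacobian may degenerate at the point of interest.

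\begin{lemma}\label{implicit}
Let $f$ be a holomorphic map from a neighbourhood of $x_*$ to $\C^d$. Let $\Phi(x,u)$ be a vector function, fast near $(x_*,f(x_*))$, with $\Phi(x,f(x))=0$. If the matrix $\Phi_u(x,f(x))$ has rank $d$ at some points $x$ arbitrarily close to $x_*$, then $f$ is fast near $x_*$.
\end{lemma}

\section*{Conserved quantities}
Consider a system $\Psi_z=A(z,x)\Psi$ of size $r$, where $A$ is rational over $\Q(i)$ and $x$ varies near $x_*$. We assume that each singular point $p$ is $\infty$, a number in $\Q(i)$ or a coordinate of $x$. We assume that these points are distinct for $x=x_*$, and that the denominators of $A$ vanish at no other point $(z,x_*)$. Finally we assume that at each $p$ a substitution $z=p+\xi^{-e}$ (or $z=\xi^e$ if $p=\infty$), with $e=1$ or $2$, followed by a change of unknown in $GL_r(\Q(i)(\xi))$, gives a system
\begin{equation}\label{local}
Y_\xi=\xi^{\nu-1}\bigl(\Lambda(x)+O(1/\xi)\bigr)Y \qquad (\xi\to\infty),
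\end{equation}
uniformly in $x$. Here either $\nu=0$, and we call $p$ \emph{regular}, or $\nu$ is a positive integer and $\Lambda(x_*)$ has distinct eigenvalues, and we call $p$ \emph{irregular}.

At an irregular point take a ray $\xi=\omega\rho$, $\rho>0$, with $\omega\in\Q(i)$, such that the eigenvalues $d_1,\dots,d_r$ of $\omega^\nu\Lambda(x_*)$ have distinct real parts. This excludes only finitely many directions. Order them so that $\re(d_{k+1}-d_k)\ge c>0$, and put
\[ S=\rho^\nu/\nu, \qquad \theta_k=\tfrac12\re(d_k+d_{k+1}). \]
In this section the norm of a matrix is the Hilbert--Schmidt norm. We use the classical device of integrating backwards to isolate the small solutions.

\begin{lemma}\label{flags}
There are a rational $\rho_0$, a basis of $\Q(i)^r$ and a neighbourhood of $x_*$ with the following properties, for $0<k<r$. The solutions of \eqref{local} that are $O(e^{\theta_kS})$ on the ray form a space $V_k(x)$ of dimension $k$, and they are even $O(e^{(\theta_k-c/4)S})$. For $\rho\ge\rho_0$ their values form the graph of an $(r-k)\times k$ matrix $X_k(\rho,x)$, holomorphic in $x$ and of norm at most $1$. The function $X_k(\rho_0,x)$ is fast.
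\end{lemma}

\begin{proof}
Fix a small $\varepsilon\le c/8$. Choose the basis close to an eigenbasis of $\Lambda(x_*)$, then $\rho_0$ large and the neighbourhood small. On the ray the system becomes
\[ Y_S=(D+E)Y, \qquad D=\operatorname{diag}(d_1,\dots,d_r), \qquad \|E\|\le\varepsilon. \]
Let $Y_1$ consist of the first $k$ coordinates and $Y_2$ of the others. A space of solutions given by $Y_2=XY_1$ corresponds to a solution of
\begin{equation}\label{riccati}
X_S=D_2X-XD_1+E_{21}+E_{22}X-XE_{11}-XE_{12}X.
\end{equation}
Since $\re\langle D_2X-XD_1,X\rangle\ge c\|X\|^2$, we have $\partial_S\|X\|\ge c-4\varepsilon>0$ when $\|X\|=1$. So a solution in the unit ball stays there when $S$ decreases. For two solutions in the ball the same estimate gives $\partial_S\|X-\widetilde X\|\ge(c/2)\|X-\widetilde X\|$. Hence the solution with $X(S_1)=0$ converges as $S_1\to\infty$ to a solution $X_k$, and differs from it at $S\le S_1$ by at most $2e^{-c(S_1-S)/2}$. The convergence is uniform in $x$, so $X_k$ is holomorphic in $x$.

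On the graph of $X_k$ we have $(Y_1)_S=(D_1+E_{11}+E_{12}X_k)Y_1$, and therefore $Y=O(e^{(\re d_k+2\varepsilon)S})$. For any other solution, $Z=Y_2-X_kY_1$ is nonzero and satisfies $Z_S=(D_2+E_{22}-X_kE_{12})Z$, so $|Y|$ is at least a positive multiple of $e^{(\re d_{k+1}-2\varepsilon)S}$. This proves the assertions about $V_k$.

To compute $X_k(\rho_0,x)$, start at $\rho_1=(8/7)^j\rho_0$, where $\rho_1^\nu$ lies between two large multiples of $n$. The error in taking $X=0$ there is less than $2^{-n-1}$. The transition matrix $\Pi$ from $\rho_1$ to $\rho_0$ is a product of $j=O(\log n)$ factors, each going from some $\rho$ to $7\rho/8$. In the variable $\zeta$ defined by $\xi=\omega\rho(1-\zeta/8)$, the system has norm $O(\rho^\nu)=O(n)$ for $|\zeta|\le2$. So Lemma \ref{linear} applies to each factor. The product of the norms of the factors, and of their inverses, is $e^{O(n)}$. The first $k$ columns of $\Pi$ consist of two blocks $U$ and $XU$, where $X$ is the matrix we want. As $\|X\|\le1$, we have $\|U^{-1}\|=e^{O(n)}$. Thus $O(n)$ bits of each factor give $n$ bits of $X$.
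\end{proof}

Fix a nonsingular base point $z_0\in\Q(i)\cup\{\infty\}$; near $z_0=\infty$ we use the coordinate $1/z$. Let $M_\ell(x)$ be the transition matrices along loops $\ell$ which generate the fundamental group of the complement of the singular points. At each irregular point choose finitely many rays as above, with angles less than $\pi/\nu$ between consecutive ones. Continue the spaces $V_k$ of all these rays to $z_0$ along polygonal paths, and call the resulting subspaces of $\C^r$ the spaces $V(x)$. By the \emph{monodromy data} we mean the $M_\ell(x)$ and the $V(x)$. Two points $x^0$ and $x$ have the same data, up to a matrix $C$, when
\begin{equation}\label{same}
M_\ell(x)\,C=C\,M_\ell(x^0) \quad\text{for all } \ell, \qquad V(x)=C\,V(x^0) \quad\text{for all } V.
\end{equation}
If $\Pi$ is the transition matrix from the end of the ray to $z_0$, we write the second condition as
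\[
\begin{pmatrix}-X_k(\rho_0,x) & I\end{pmatrix}\Pi(x)^{-1}\,C\,\Pi(x^0)\begin{pmatrix}I\\ X_k(\rho_0,x^0)\end{pmatrix}=0.
\]
By Lemmas \ref{linear} and \ref{flags}, the system \eqref{same} is then the vanishing of a fast function of $(x^0,x,C)$.

The next lemma contains the two standard facts of the theory of isomonodromic deformations \cite{jmu}, in the form that we need.

\begin{lemma}\label{iso}
{\rm (a)} Let $x(t)$ be holomorphic, and let $\Psi_z=A(z,x(t))\Psi$ be compatible with $\Psi_t=B(z,t)\Psi$, where $B$ is holomorphic away from the singular points. Suppose that at each irregular point the second equation becomes $Y_t=O(\xi^\nu)Y$ for fixed $\xi$, uniformly in $t$. Define $C$ by $C_t=B(z_0,t)C$ and $C(t_0)=I$. Then \eqref{same} holds with $x^0=x(t_0)$ and $x=x(t)$.

{\rm (b)} Let $(\dot x,\dot C)$ solve the linearization of \eqref{same} with respect to $(x,C)$ at $(x^0,I)$, and suppose that $\dot x$ does not move the irregular points. Then there is a rational matrix $G(z)$ with
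\begin{equation}\label{gauge}
G_z=[A,G]+\dot A, \qquad G(z_0)=\dot C.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\Psi$ be the joint solution with $\Psi(z_0,t_0)=I$, so that $\Psi(z_0,t)=C(t)$. Continuation along $\ell$ multiplies $\Psi$ on the right by a constant matrix, which must be $M_\ell(x^0)$. This gives the first condition. By Gronwall's inequality, passing from $t_0$ to $t$ multiplies the size of a joint solution on a ray by at most $e^{O(|t-t_0|)S}$. By Lemma \ref{flags}, a solution that is in $V_k$ at $t_0$ is therefore still in $V_k$ for $t$ close to $t_0$. The identity extends to the other $t$ by analytic continuation.

(b) Let $\Psi(z;x,C)$ be the fundamental matrix with value $C$ at $z_0$. Then $G=\dot\Psi\Psi^{-1}$ satisfies \eqref{gauge}. It is single-valued, because the matrices $C^{-1}M_\ell(x)C$ are stationary. At a regular point, \eqref{gauge} is a linear system for $G$ with a regular singularity and a meromorphic inhomogeneous term. So $G$ has polynomial growth there and is meromorphic.

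At an irregular point we work with \eqref{local}, which conjugates $G$ by a rational matrix in $\xi$. Take one of our rays. Let $P$ be the lower unitriangular matrix whose $k$-th column, for $k<r$, is the $k$-th column of $\left(\begin{smallmatrix}I\\ X_k\end{smallmatrix}\right)$. Since $V_1\subset V_2\subset\cdots$, its first $k$ columns span the values of $V_k$. The matrices $P$, $P^{-1}$ and, by \eqref{riccati}, $P_S$ are bounded and holomorphic in $x$. The substitution $Y=PZ$ gives $Z_S=UZ$, where $U$ is bounded and upper triangular, and $U_{kk}=d_k+(P^{-1}EP)_{kk}$. The bounds on $P$ and $P^{-1}$ depend only on $r$. So, if $\varepsilon$ was taken small enough, $\re(U_{jj}-U_{kk})\le0$ for $j\le k$.

The matrix $H=P^{-1}GP-P^{-1}\dot P$ is the logarithmic variation of $P^{-1}\Psi$. By the second condition in \eqref{same}, $P^{-1}\Psi$ maps a fixed flag onto the standard flag to first order. Hence $H$ is upper triangular. It satisfies $H_S=[U,H]+\dot U$, and $\dot P$ and $\dot U$ are bounded by Cauchy's inequality. Thus $(H_{jk})_S-(U_{jj}-U_{kk})H_{jk}$ is a combination, with bounded coefficients, of $1$ and of entries of $H$ nearer to the diagonal. Induction on $k-j$ gives $H_{jk}=O(S^{k-j+1})$, and so $G=O(\xi^{r\nu})$ on the ray.

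By \eqref{gauge} we have $G=e^{O(|\xi|^\nu)}$ in all directions, and the angles between the rays are less than $\pi/\nu$. The Phragm\'en--Lindel\"of theorem now gives $G=O(\xi^{r\nu})$ in a full neighbourhood of $\xi=\infty$. So $G$ is meromorphic on the sphere.
\end{proof}

\section*{First group of equations}
Here we prove Theorem \ref{main}. We call $\infty$ and the zeros of $\sigma$ the \emph{fixed} singular points of \eqref{lax}.

We first check \eqref{compat} in our notation. With $w=z-y$, the choice of $h$ gives
\begin{equation}\label{apparent}
Q=\frac{3}{4w^2}+\frac bw+b^2+q_1w+\cdots, \qquad a=\frac{a_{-1}}{w}+a_0+a_1w.
\end{equation}
The coefficients of $w^{-4},\dots,w^0$ in $Q_t-\cL a$ all vanish if
\[ y'=-2a_{-1}b-a_0, \qquad b'=a_1b-a_{-1}q_1. \]
The first equality is the definition of $b$, and substituting it in the second gives \eqref{painleve}. Expanding the entries of TABLE 2 shows that $\sigma(z)(Q_t-\cL a)$ is bounded near the fixed singular points. So this function is constant in $z$, and it vanishes at $z=y$.

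Next we set aside three cases which are linear equations in disguise. Let $\vartheta=t\,d/dt$. In equation III with $\beta=\delta=0$, and in equation V with $\gamma=\delta=0$, the quantity $h$ is constant, and we have respectively
\begin{align*}
\vartheta^2v&=4hv+\alpha/4, & v&=1/y, \\
\vartheta^2v&=(2\alpha-2\beta+4h)v+2\alpha+2h, & v&=1/(y-1).
\end{align*}
Equation III with $\alpha=\gamma=0$ reduces to the first case by $y\mapsto t/y$. For these equations the theorem follows from Lemma \ref{linear}.

In the remaining cases, if $\gamma=0$ or $\delta=0$ in III, or if $\delta=0$ in V, we keep that parameter equal to zero. All the other parameters are treated as variables. Let $x$ consist of these parameters and of $t,y,y'$, and let $x_*$ correspond to an ordinary point. We regard $\psi_{zz}=Q\psi$ as a system for $(\psi,\psi_z)$, so that
\[
A=\begin{pmatrix}0&1\\ Q&0\end{pmatrix}, \qquad B=\begin{pmatrix}-a_z/2&a\\ aQ-a_{zz}/2&a_z/2\end{pmatrix}.
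\]
At a fixed singular point the differential $Q\,dz^2$ has a pole of order at most $\mu$, as given in TABLE 2, and of order exactly $\mu$ if $\mu\ge3$. At $z=y$ put $\mu=2$. Take $e=2$, $\nu=\mu-2$ and $Y=(\psi,\xi^{1-\nu}\psi_\xi)$. This gives \eqref{local}, and for $\nu>0$ we get $\Lambda=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$ with $\lambda\ne0$. At an irregular point $a$ is $O(z-p)$, or $O(z)$ if $p=\infty$. Hence $\psi_t=O(\xi)\psi_\xi+O(1)\psi$, and differentiating in $\xi$ we find $Y_t=O(\xi^\nu)Y$. So Lemma \ref{iso}(a) applies. Since $\tr B=0$, we also have $\det C=1$.

Now let $\Phi=0$ be the system \eqref{same} together with $\det C=1$. The independent variables are $x^0$ and $t$, the parameters in $x$ are those in $x^0$, and the unknowns are $(y,y',C)$. The local flow of \eqref{painleve}, together with $C(t)$, is a holomorphic solution. In order to use Lemma \ref{implicit} we compute the rank of $\Phi$ when $t$ equals the initial time.

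At a fixed singular point with $\mu=2$ and local coordinate $w$ we have $Q\,dz^2=(\kappa w^{-2}+\cdots)dw^2$. The number $4\kappa+1$ equals $-\beta/2$ in IV. In V and VI it equals $-2\beta$ at $0$ and $2\alpha$ at $\infty$, and in VI it equals $2\gamma$ at $1$ and $1-2\delta$ at $t$. So we can choose $x^0$, as close to $x_*$ as we like, such that none of these numbers is the square of a positive integer.

Let $(\dot y,\dot y',\dot C)$ be in the kernel of the differential of $\Phi$ at such a point, and let $G$ be the rational matrix of Lemma \ref{iso}(b). Its trace is constant and equal to $\tr\dot C=0$. With $R=G_{12}$, equation \eqref{gauge} says that
\[
G=\begin{pmatrix}-R_z/2&R\\ QR-R_{zz}/2&R_z/2\end{pmatrix}, \qquad \cL R=\dot Q.
\]
The last equation keeps its form under M\"obius changes of $z$, if we regard $R$ as a vector field and $Q$ and $\dot Q$ as quadratic differentials. Suppose that $R\ne0$, and let $j$ be the order of this vector field at a singular point, in the coordinate $w=z-p$ or $w=1/z$.

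The function $\sigma\dot Q$ is bounded near the fixed singular points. At each of them the differential $dz^2/\sigma$ has a pole of order $\lceil\mu/2\rceil$. So $\dot Q\,dz^2$ has a pole of order at most $\lceil\mu/2\rceil$. If $\mu\ge3$, the coefficient of $w^{j-\mu-1}$ in $\cL R$ is a nonzero multiple of $2j-\mu$. Hence $j=\mu/2$ or $j\ge\mu+1-\lceil\mu/2\rceil$, and in both cases $j\ge\lceil\mu/2\rceil$. If $\mu=2$, the coefficient of $w^{j-3}$ is a nonzero multiple of
\[ (j-1)\bigl(4\kappa+1-(j-1)^2\bigr). \]
At a fixed singular point this does not vanish for $j\le0$, so $j\ge1$. At $z=y$ we have $4\kappa+1=4$ and $\dot Q$ has at most a triple pole, so $j\ge-1$.

In every row of TABLE 2 the numbers $\lceil\mu/2\rceil$ add up to $4$. Thus $R$ has at least four zeros and at most one pole, counted with multiplicity. This is impossible, because the divisor of a vector field on the sphere has degree $2$. Therefore $R=0$, which gives $\dot C=0$ and $\dot Q=0$. By \eqref{apparent} we get $\dot y=\dot b=0$, and so $\dot y'=0$.

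The rank is maximal, and Lemma \ref{implicit} shows that the local flow of \eqref{painleve} is fast near every ordinary point, as a function of the parameters, the initial values and both times. The ordinary points of $\Omega$ form a connected open set. Join $t_0$ to a point of $\cK$ by a path in this set. By compactness, the flow along the path is a composition of finitely many local flows, so it is fast. Finitely many of the resulting neighbourhoods cover $\cK$, and Theorem \ref{main} is proved. \qed

\section*{Second group of equations}
Now let $r$ be arbitrary and let
\[
A(z)=\sum_{j=1}^{N}\sum_{k=0}^{\nu_j}\frac{A_{jk}}{(z-p_j)^{k+1}}, \qquad \sum_{j=1}^N A_{j0}=0,
\]
so that $\infty$ is not a singular point. The $p_j$ are distinct, and $A_{j\nu_j}$ has distinct eigenvalues whenever $\nu_j>0$. At such a point, with $w=z-p_j$, the system has a formal fundamental matrix $F_j\,w^{\Theta_j}e^{T_j}$. Here $F_j$ is an invertible power series in $w$, $\Theta_j$ is diagonal, and $T_j$ is a diagonal polynomial in $1/w$ of degree $\nu_j$ without constant term. The \emph{times} $t$ are the $p_j$ and the coefficients of the $T_j$. The equations of Jimbo, Miwa and Ueno \cite{jmu,boalch} are
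\begin{equation}\label{jmu}
dA=B_z+[B,A], \qquad B=\sum_{j=1}^N\bigl(F_j\,dT_j\,F_j^{-1}-A\,dp_j\bigr)_{p_j},
\end{equation}
where $(\;)_{p_j}$ is the polar part at $p_j$, and $dT_j$ is taken for fixed $w$. The term with $dT_j$ is absent if $\nu_j=0$. When all the $\nu_j$ are zero these are the Schlesinger equations.

\begin{theorem}\label{second}
Let $A$ be a holomorphic solution of \eqref{jmu} on a domain $\Omega$ in the space of times, let $t_0\in\Omega$, and let $\cK\subset\Omega$ be compact. Given $O(n)$ bits of $t_0$, of the $A_{jk}(t_0)$ and of $t\in\cK$, the matrices $A_{jk}(t)$ can be computed to $n$ bits in $\Ot(n^{3/2})$ bit operations. No nonresonance condition is needed at the simple poles.
\end{theorem}

\begin{proof}
Near $p_j$ we have $B+A\,dp_j=F_j\,dT_j\,F_j^{-1}+K$, with $K$ a power series in $w$. For fixed $w$, the variation of $A$ prescribed by \eqref{jmu} is therefore the one produced by $dT_j$ and by the infinitesimal change of gauge $K$. At infinity it is $O(z^{-2})$. So along a line in the space of times, \eqref{jmu} is a holomorphic system of ordinary differential equations for the $A_{jk}$, which preserves $\sum A_{j0}=0$ and changes the $T_j$ as prescribed. The same formula shows that Lemma \ref{iso}(a) applies, with $e=1$. We take $z_0=\infty$, where $B$ vanishes, so that $C=I$.

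Let the independent variables be an initial system $A^0$ and a time $t$ near its own. Let $f$ be the result of the flow along the segment between the two times. The unknowns are the $A_{jk}$, subject to $\sum A_{j0}=0$. For $\Phi=0$ we take \eqref{same} with $C=I$, and the condition that the $T_j$ of $A$ are those given by $t$. The coefficients of the $T_j$ are rational in the coefficients and poles of $A$ and in the simple eigenvalues of $A_{j\nu_j}$. Hence $\Phi$ is fast.

For a dense set of $A^0$, no two eigenvalues of a residue at a simple pole differ by a nonzero integer. Take such an $A^0$, let $t$ be its own time, and let $\dot A$ be in the kernel of the differential of $\Phi$. Lemma \ref{iso}(b) gives a rational $G$ with $G(\infty)=0$. If $G$ had a leading term $G_0w^{-k}$ with $k\ge1$ at a simple pole, then $-kG_0=[A_{j0},G_0]$, which we have excluded. At an irregular point choose $F_j$ with coefficients holomorphic in $A$, and put $H=F_j^{-1}GF_j-F_j^{-1}\dot F_j$. Since $\dot T_j=0$, this Laurent series satisfies
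\[ H_w=\bigl[(T_j)_w+\Theta_j/w,\;H\bigr]+\dot\Theta_j/w. \]
The differences of the diagonal entries of $(T_j)_w$ have poles of order at least two, so $H$ is diagonal. Then $H_w=\dot\Theta_j/w$, which forces $H$ to be constant. Thus $G$ has no poles, and $G=0$ and $\dot A=0$. By Lemma \ref{implicit} the local flow is fast, and we finish by compactness as before.
\end{proof}

\section*{Some special solutions}
The tritronqu\'ee solution of equation I is defined by $y\sim-\sqrt{-t/6}$ as $t\to\infty$ with $|\arg(-t)|<4\pi/5$. The Hastings--McLeod solution $q$ of equation II with $\alpha=0$ is defined by $q\sim\operatorname{Ai}(t)$ as $t\to+\infty$; it is finite and positive on the real line \cite{hm}. For these functions the initial values themselves have to be computed.

\begin{theorem}\label{special}
On any compact set free of poles, the tritronqu\'ee and Hastings--McLeod solutions can be evaluated to $n$ bits in $\Ot(n^{3/2})$ bit operations, given only $O(n)$ bits of the argument.
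\end{theorem}

\begin{proof}
For equations I and II the only singular points of $\psi_{zz}=Q\psi$ are $\infty$ and $y$. The exponents at $y$ are $-1/2$ and $3/2$, and the constant term $b^2$ in \eqref{apparent} is exactly the condition for the absence of logarithms. So the monodromy matrix is always $-I$, and the data consist of the lines $V$ of solutions that decay along our rays. There is no fixed regular singular point, so the rank that we computed in the proof of Theorem \ref{main} is maximal at every point.

Suppose that $t$ and $\alpha$ are rational, and that for a certain pair $(y,y')$ the lines have the form $V=CV^0$, with one $C\in SL_2(\C)$ and lines $V^0$ defined over $\Q$. Then $(y,y',C)$ solves the fast system $V(y,y')=CV^0$, $\det C=1$, whose differential there is injective. Newton's method, applied to a square subsystem from a fixed rational approximation, gives $y$ and $y'$ to $n$ bits in time $\Ot(n^{3/2})$.

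For equation I there are five sectors, with decaying solutions $\psi_k$, $k\in\Z/5$, and consecutive ones are independent. By a theorem of Kapaev \cite{kapaev}, stated in \cite[Theorem 1]{masoero1} with $-t$ as the variable, the tritronqu\'ee solution has $\psi_1\parallel\psi_{-2}$ and $\psi_2\parallel\psi_{-1}$. So there are just three distinct lines, and they are the images under one matrix $C$ of those spanned by $(1,0)$, $(0,1)$ and $(1,1)$. We compute $y$ and $y'$ at a rational point that is not a pole, and apply Theorem \ref{main}.

For the Hastings--McLeod solution put $q_0=q(0)>0$ and $r_0=q'(0)$. The Flaschka--Newell system
\[
Y_\zeta=\begin{pmatrix}-i(4\zeta^2+2q_0^2)&4q_0\zeta+2ir_0\\ 4q_0\zeta-2ir_0&i(4\zeta^2+2q_0^2)\end{pmatrix}Y
\]
has Stokes multipliers $0$ and $\pm1$ \cite[Section 4]{ck}. Its decaying solutions therefore have integer coordinates in a canonical basis. Put $\zeta_0=-ir_0/(2q_0)$ and $\zeta=\lambda z$, with $\lambda^3=i/4$. Then $\psi=Y_1/\sqrt{\zeta-\zeta_0}$ satisfies
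\[
\psi_{zz}=\left(z^4+z+h+\frac{b}{z-y}+\frac{3}{4(z-y)^2}\right)\psi,
\]
where $y=\zeta_0/\lambda$, $b=i\lambda(4\zeta_0^2+2q_0^2)$ and $h=b^2-y^4-y$. This is the linear equation for II with $t=0$, $\alpha=1/2$ and $y'=-b$. So we can compute $y$ and $b$, from them $q_0$ and $r_0$, and then apply Theorem \ref{main}.
\end{proof}

\par \textit{Observation 3}: The theorems also give the Hamiltonians, which are rational in $t,y,y'$ and are the logarithmic derivatives of the tau functions. They do not give the tau functions themselves.

\section*{Cost of the computation}
It remains to prove the two lemmas on fast functions. We use that integers of $p$ bits can be multiplied and divided in time $\Ot(p)$. We also use that, over any commutative ring, polynomials of degree $L$ can be multiplied, and evaluated at $L$ points, with $\Ot(L)$ ring operations \cite[Chapters 8--10]{gathen}.

\begin{proof}[Proof of Lemma \ref{linear}]
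On the disc $|\zeta|\le2$ we have $Y=\sum Y_k\zeta^k=e^{O(n)}$, so $\|Y_k\|\le e^{O(n)}2^{-k}$. It is enough to add the first $K=L^2$ terms, for an integer $L=O(\sqrt n)$. Let $d$ bound the degrees of $N$ and $D$. Since $D(0)=1$ and $D$ has no zero in the disc, $|D|\le2^d$ there. So the coefficients of $D$ are $O(1)$ and those of $N$ are $O(n)$. The equation $DY_\zeta=NY$ gives, for the block column $Z_k=(Y_k,\dots,Y_{k-d},\,Y_0+\dots+Y_{k-1})$, a recurrence
\[ (k+1)Z_{k+1}=\Gamma(k)Z_k, \]
where $\Gamma$ has degree at most one in $k$. Therefore
\[
K!\,Z_K=P(K-L)\cdots P(L)P(0)\,Z_0, \qquad P(k)=\Gamma(k+L-1)\cdots\Gamma(k).
\]

We compute the polynomial $P$ by a balanced product tree, rounding the leaves and every product to multiples of $2^{-p}$. We then evaluate the rounded $P$ exactly at $0,L,\dots,K-L$. Finally we multiply these $L$ values, rounding after each product, and divide by $K!$.

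To bound the error we use the norm $\|\sum P_jk^j\|=\sum\|P_j\|K^j$. It is submultiplicative and bounds the values on $[0,K]$. Each leaf has norm at most some $H=O(n)$, with $H\ge1$, and each rounding costs at most some $\varepsilon=O(K^{L+1}2^{-p})$. By induction, a computed product of $j$ leaves has error at most $((1+\varepsilon)^{2j-1}-1)H^j$. Taking $j=K$, we see that $p=O(n\log n)$ is sufficient. After scaling by powers of two, all the numbers are Gaussian integers of $O(p)$ bits, so the exact evaluation can be done modulo $2^{O(p)}$. The total cost is $\Ot(Lp)=\Ot(n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{implicit}]
We keep $d$ components of $\Phi$ for which $\Delta(x)=\det\Phi_u(x,f(x))$ is not identically zero. Choose an integer vector $v$ such that $\tau\mapsto\Delta(x_*+\tau v)$ vanishes to a finite order $l\ge0$ at $\tau=0$. By the Weierstrass preparation theorem there is $c>0$ such that, for $x$ near $x_*$ and $\tau$ small,
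\[ |\Delta(x+\tau v)|\ge c\prod_{j=1}^{l}|\tau-\tau_j(x)| \]
for some numbers $\tau_j(x)$. Put $k=l+1$ and fix an integer $J\ge14k$ so large that
\begin{equation}\label{choice}
(J+l)\,(7k/J)^{3/2}\le\tfrac12.
\end{equation}
The algorithm is recursive. For $n$ below a large constant $n_0$ it uses a fixed polynomial over $\Q(i)$ which approximates $f$. For $n\ge n_0$ put
\[ \eta=2^{-\lceil2n/J\rceil}, \qquad x_j=x+j\eta v \quad (1\le j\le J+l). \]
Each $\tau_j(x)$ is at distance less than $\eta/2$ from at most one multiple of $\eta$. So at least $J$ of the nodes satisfy $|\Delta(x_j)|\ge c(\eta/2)^l\ge3\eta^k$.

First we compute all the $f(x_j)$ with error at most $\eta^{3k}$. We do this by calling the algorithm at the rounded nodes, with precision $3k\lceil2n/J\rceil+O(1)\le7kn/J$. Since $\Phi_u$ is fast, we then get every $\Delta(x_j)$ with error at most $\eta^k$. We retain $J$ nodes at which the computed modulus is at least $2\eta^k$. Such nodes exist, and they satisfy $|\Delta(x_j)|\ge\eta^k$.

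Next we apply Newton's method to $\Phi(x_j,u)=0$ at each retained node. Within distance $\eta^{3k}$ of $f(x_j)$ we have $\|\Phi_u^{-1}\|=O(\eta^{-k})$. So an exact step turns an error $\varepsilon\le\eta^{3k}$ into an error $O(\eta^{-k}\varepsilon^2)\le\frac12\varepsilon^{3/2}$. As $\eta^{-3k}\le2^n$, it is enough to know $\Phi$ and $\Phi_u$ to $O(n)$ bits in order to make the step with error at most $2^{-2n-1}$. The new error is then at most $\max(\varepsilon^{3/2},2^{-2n})$. After $O(\log n)$ steps we know $f(x_j)$ to $2n$ bits.

Finally we interpolate $f(x+\tau v)$ at the $J$ retained values $\tau=j\eta$, and put $\tau=0$. The Lagrange weights are rational numbers from a finite set independent of $n$. The interpolation error is $O(\eta^J)=O(2^{-2n})$. This gives $f(x)$ to $n$ bits.

A call with precision $n$ moves the point by $O(2^{-2n/J})$, and the precision decreases strictly along the recursion. So for $n_0$ large all the points stay in the neighbourhood where our estimates hold. The cost $T(n)$ of reaching any precision up to $n$ satisfies
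\[ T(n)\le(J+l)\,T(7kn/J)+\Ot(n^{3/2}), \]
and \eqref{choice} gives $T(n)=\Ot(n^{3/2})$.
\end{proof}

\section*{Table 1}
The third equation is given in the form often called III$'$. If $Y(T)$ solves the usual third equation, then $y=TY$ solves this one in the variable $t=T^2$. So Theorem \ref{main} holds for both forms.

\begin{center}
\renewcommand{\arraystretch}{2.3}
\small
\begin{tabular}{|c|l|}
\hline
 & $y''$ \\ \hline
I & $6y^2+t$ \\ \hline
II & $2y^3+ty+\alpha$ \\ \hline
III & $\dfrac{y'^2}{y}-\dfrac{y'}{t}+\dfrac{y^2(\gamma y+\alpha)}{4t^2}+\dfrac{\beta}{4t}+\dfrac{\delta}{4y}$ \\ \hline
IV & $\dfrac{y'^2}{2y}+\dfrac32y^3+4ty^2+2(t^2-\alpha)y+\dfrac{\beta}{y}$ \\ \hline
V & $\left(\dfrac1{2y}+\dfrac1{y-1}\right)y'^2-\dfrac{y'}{t}+\dfrac{(y-1)^2}{t^2}\left(\alpha y+\dfrac\beta y\right)+\dfrac{\gamma y}{t}+\dfrac{\delta y(y+1)}{y-1}$ \\ \hline
VI & $\dfrac12\left(\dfrac1y+\dfrac1{y-1}+\dfrac1{y-t}\right)y'^2-\left(\dfrac1t+\dfrac1{t-1}+\dfrac1{y-t}\right)y'$ \\
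 & $\quad+\dfrac{y(y-1)(y-t)}{t^2(t-1)^2}\left(\alpha+\dfrac{\beta t}{y^2}+\dfrac{\gamma(t-1)}{(y-1)^2}+\dfrac{\delta t(t-1)}{(y-t)^2}\right)$ \\ \hline
\end{tabular}
\end{center}

\section*{Table 2}
The last column gives the fixed singular points with their orders $\mu$. In III the order at $0$ is $3$ if $\delta=0\ne\beta$, and the order at $\infty$ is $3$ if $\gamma=0\ne\alpha$. In V the order at $1$ is $3$ if $\delta=0\ne\gamma$.

\begin{center}
\renewcommand{\arraystretch}{2}
\setlength{\tabcolsep}{2.5pt}
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\sigma(z)$ & $s(z)$ & $m$ & $W(z)$ & $p:\mu$ \\ \hline
I & $1$ & $1$ & $2$ & $4z^3+2tz$ & $\infty{:}\,7$ \\ \hline
II & $1$ & $1$ & $2$ & $z^4+tz^2+2\alpha z$ & $\infty{:}\,8$ \\ \hline
III & $z^2$ & $z$ & $t$ & $\frac{\gamma z^2}{16}+\frac{\alpha z}{8}-\frac{\beta t}{8z}-\frac{\delta t^2}{16z^2}$ & $0,\infty{:}\,4$ \\ \hline
IV & $z$ & $z$ & $\frac12$ & $\frac{z(z+2t)^2}{16}-\frac{\alpha z}{4}-\frac{\beta}{8z}$ & $0{:}\,2;\ \infty{:}\,6$ \\ \hline
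V & $z(z-1)^2$ & $z(z-1)$ & $t$ & $\frac{\alpha z}{2}-\frac{\beta}{2z}-\frac{\gamma t}{2(z-1)}-\frac{\delta t^2z}{2(z-1)^2}$ & $0,\infty{:}\,2;\ 1{:}\,4$ \\ \hline
VI & $z(z-1)(z-t)$ & $z(z-1)$ & $t(t-1)$ & $\frac{\alpha z}{2}-\frac{\beta t}{2z}-\frac{\gamma(t-1)}{2(z-1)}-\frac{\delta t(t-1)}{2(z-t)}$ & $0,1,t,\infty{:}\,2$ \\ \hline
\end{tabular}
\end{center}

\end{document}
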